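\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{Thin Homotopy vs.\ Borel Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the path 2-groupoid of a manifold of dimension at least three has no Borel description: each of its 2-morphisms, regarded as a set of smooth bigons, is complete analytic. Hence no Borel family of surface holonomies or other invariants determines a smooth surface up to thin homotopy. Nor can thin homotopy classes be classified by the orbits of a Polish group. Both failures occur among surfaces that have thin null-homotopies of class $C^k$ for every finite $k$. The same results hold for $n$-dimensional loops in manifolds of dimension greater than $n$, for every $n\geq2$.
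\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This article concerns the domain of higher parallel transport. Since the work of Barrett \cite{Ba} and of Caetano and Picken \cite{CP1}, connections have been understood as smooth representations of paths modulo thin homotopy. Mackaay and Picken \cite{MP} extended this picture to abelian gerbes. Schreiber and Waldorf \cite{SW} proved the non-abelian version: for a Lie 2-group $\mathfrak G$, smooth 2-functors
\[
\mathcal P_2(X)\longrightarrow\mathcal B\mathfrak G
\]
correspond to pairs of a 1-form and a 2-form on $X$ with vanishing fake curvature. The 2-morphisms of the path 2-groupoid $\mathcal P_2(X)$ are smooth bigons modulo smooth homotopies of rank at most two. This theorem determines the representations of $\mathcal P_2(X)$. It leaves open what $\mathcal P_2(X)$ itself is: when are two surfaces thin homotopy equivalent?

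For paths, holonomy gives the answer. Chen \cite{Ch} showed that a piecewise regular path is determined by its iterated integrals up to translation, reparameterization and retracing. Hambly and Lyons \cite{HL} extended this to rectifiable paths, and Tlas \cite{Tl} proved for paths and homotopies of class $C^1$ that
\[
\gamma\sim\gamma'\quad\Longleftrightarrow\quad
\text{every connection has the same transport along $\gamma$ and $\gamma'$;}
\]
see also \cite{Me}. Kapranov \cite[Question 2.5.6]{Ka} asked for such a theorem for surfaces, in terms of a universal surface holonomy now called the surface signature. Bischoff and Lee \cite{BL} proved it for piecewise linear surfaces, together with several other characterizations of thin homotopy, and left general smooth surfaces open.

We show that for the smooth relation defining $\mathcal P_2(X)$ there is no theorem of this kind, whichever Borel invariants are used. Our main result (Theorem \ref{main}) contains the statement that, for $\dim X\geq3$,
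\[
\text{every thin homotopy class of bigons in $X$ is a complete analytic set.}
\]
In particular, no class is a Borel set. The quantifier ``there exists a homotopy'' in the definition can therefore not be replaced by any countable combination of continuous tests.

The result comes from an exact computation on a compact family of surfaces. To each set $A$ of nodes of the infinitely branching tree we associate a bigon $\Sigma_A$, depending continuously on $A$, and prove
\[
\Sigma_A\sim\Sigma_B\quad\Longleftrightarrow\quad
\text{$A$ and $B$ agree on some cofinitely branching subtree.}
\]
The construction works for $n$-dimensional loops whenever $2\leq n<\dim X$. For $\dim X\leq n$ the rank condition is void, and thin homotopy of such loops is ordinary homotopy.

Section \ref{sec1} recalls the notions involved, and Section \ref{sec2} contains the proof. Its idea is as follows. The surface $\Sigma_A$ is swept out by a family of planar loops, each an infinite word in small letters. Every letter can be thinly contracted, but the contraction has a saddle whose height oscillates along the family. We sort the letters into countably many orders, and tune the oscillations so that a smooth homotopy can follow finitely many letters of each order and no more. The word is a nested product of commutators, so contracting one letter allows a whole subword to cancel. Choosing which letters to contract then amounts to choosing a subtree. A general thin homotopy need not respect the family of loops, but its generic slices have finite genus, and this saves only finitely many further commutators.

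Several ingredients are borrowed. Infinite words and their non-crossing cancellations come from Cannon and Conner \cite{CC}, and were used to build thin homotopies of paths by Tlas \cite{Tl}. Nested commutators as logical disjunctions are familiar from picture-hanging puzzles \cite{De}. Reading genus from a pairing of letters is the method of Culler \cite{Cu}, and our estimate for critical values rests on that of Yomdin \cite{Yo}. For non-Borelness as an obstruction to classification we follow the example of Foreman, Rudolph and Weiss \cite{FRW}. The descriptive complexity of ordinary homotopy of loops in wild spaces is studied by Wu \cite{Wu}.

Section \ref{sec3} draws the consequences. Even uncountable Borel families of invariants fail to detect some non-trivial surface (Corollary \ref{cor1}). No classification by the orbits of a Polish group exists (Corollary \ref{cor2}). Thin null-homotopies of every finite order of differentiability do not imply a smooth one (Corollary \ref{cor3}). The estimate for critical values is proved in the Appendix, which is followed by a table of notations.

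\section{Review: Thin Homotopy and Analytic Sets}\label{sec1}

Throughout, $n\geq2$, and $X$ is a second countable smooth manifold with $\dim X>n$ and base point $x_0$. We write $\N=\{0,1,2,\dots\}$.

\subsection{Bigons and $n$-Loops}

\begin{definition}[\cite{CP2,MP}]
An \emph{$n$-loop} is a smooth map $[0,1]^n\to X$ equal to $x_0$ near the boundary. For $1\leq k\leq\infty$, a \emph{thin homotopy of class $C^k$} from $\Sigma$ to $\Sigma'$ is a $C^k$ map $F:[0,1]\times[0,1]^n\to X$ such that
\begin{enumerate}
\item[(1)] $F(r,-)=\Sigma$ for $r$ near $0$, $F(r,-)=\Sigma'$ for $r$ near $1$, and $F=x_0$ near $[0,1]\times\partial[0,1]^n$;
\item[(2)] $\mathrm dF$ has rank at most $n$ everywhere.
\end{enumerate}
We write $\Sigma\sim\Sigma'$ if there is one of class $C^\infty$, and call $\Sigma$ \emph{thinly trivial} if it is equivalent in this sense to the constant $n$-loop.
\end{definition}

We denote the set of $n$-loops by $L^nX$. The quotient $L^nX/\!\sim$ is a group under concatenation.

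A \emph{bigon} is a smooth homotopy $\Sigma(s,t)$, with fixed end points and sitting instants, between two paths $\Sigma(0,-)$ and $\Sigma(1,-)$. We write $BX$ for the set of bigons; it contains $L^2X$. A thin homotopy of bigons \cite[Definition 2.2]{SW} is a smooth homotopy $h(r,s,t)$ of rank at most two which is constant near $t=0$ and near $t=1$, and independent of $r$ near $r=0,1$. Near $s=0,1$ it has to be independent of $s$ and of rank at most one. The resulting classes are the 2-morphisms of $\mathcal P_2(X)$.

Using a chart and a cut-off function, we fix smooth maps $j:\R^{n+1}\to X$ and $\pi:X\to\R^{n+1}$ with $j(0)=x_0$ and $\pi\circ j=\mathrm{id}$ on $[0,1]^{n+1}$.

\begin{lemma}\label{reduce}
Let $\Sigma,\Sigma'$ be $n$-loops in $(\R^{n+1},0)$ with values in $[0,1]^{n+1}$. Then $\Sigma\sim\Sigma'$ if and only if $j\Sigma\sim j\Sigma'$. For $n=2$ this holds if and only if $j\Sigma$ and $j\Sigma'$ define the same 2-morphism of $\mathcal P_2(X)$.
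\end{lemma}

\begin{proof}
Composition with $j$ or $\pi$ does not increase ranks, and a thin homotopy of 2-loops is one of bigons. Now let $h$ be a thin homotopy of bigons from $j\Sigma$ to $j\Sigma'$. Multiply $\pi h$ by a function of $s$ that vanishes near $s=0,1$ and equals $1$ outside the collars in which $h$ is independent of $s$. In these collars $\pi h$ has rank at most one, so the product has rank at most two. The ends $\Sigma$ and $\Sigma'$ vanish there and are unchanged.
\end{proof}

\subsection{Analytic Sets and Hechler Trees}

A general reference is \cite{Ke}. A subset of a standard Borel space is \emph{analytic} if it is the image of a standard Borel space under a Borel map, and \emph{coanalytic} if its complement is analytic. An analytic subset of a Polish space is \emph{complete} if every analytic subset of the Cantor space is its preimage under some continuous map. A complete analytic set is not coanalytic, and so it is not Borel.

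We give spaces of smooth maps on cubes the $C^\infty$ topology, which is Polish. The sets $L^nX$ and $BX$ are $F_\sigma$ subsets, hence standard Borel spaces. So are the sets of smooth thin homotopies. It follows that thin homotopy, and each of its classes, is analytic.

For a finite sequence $v$ in $\N$ we write $|v|$ for its length and $vi$ for its \emph{child} obtained by appending $i$; then $v$ is the \emph{parent} of $vi$. A \emph{node} is a non-empty finite sequence. A \emph{tree} is a set of finite sequences closed under initial segments. We need two known results.
\begin{enumerate}
\item[(A1)] The trees with an infinite branch form a complete analytic subset of the compact space of all trees \cite[27.1]{Ke}.
\item[(A2)] Let $E_1$ be the relation on $(2^\N)^\N$ of agreeing in all but finitely many entries. For a Borel action of a Polish group on a standard Borel space $\mathcal Y$, there is no Borel map $f:(2^\N)^\N\to\mathcal Y$ such that $\alpha\,E_1\,\alpha'$ if and only if $f(\alpha)$ and $f(\alpha')$ lie in one orbit \cite[Theorem 4.2]{KL}.
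\end{enumerate}

Let $D$ be the set of nodes of length at least two, and $2^D$ the Cantor space of its subsets.

\begin{definition}
A non-empty tree $H$ is a \emph{Hechler tree} \textup{\cite{Mi}} if it contains all but finitely many children of each of its elements. A subset of $D$ is \emph{negligible} if it is disjoint from some Hechler tree.
\end{definition}

Finite sets are negligible, and $D$ is not. The following facts are standard in descriptive set theory.

\begin{lemma}\label{hechler}
\textup{(a)} There is a continuous map $T\mapsto A_T$ from trees to $2^D$ such that $A_T$ is negligible if and only if $T$ has an infinite branch.

\textup{(b)} There is a continuous map $\alpha\mapsto A_\alpha$ from $(2^\N)^\N$ to $2^D$ such that $A_\alpha\triangle A_{\alpha'}$ is negligible if and only if $\alpha\,E_1\,\alpha'$.
\end{lemma}

\begin{proof}
(a) Compare sequences of equal length entrywise. Let $A_T$ consist of the sequences $iv$, with $i\in\N$ and $v$ a node, for which there is no $v'\in T$ with $v'\leq v$. Each membership depends on a finite part of $T$, so the map is continuous. If $T$ has a branch $\beta$, then the empty sequence and all $iv$ with $v\geq\beta|_{|v|}$ form a Hechler tree disjoint from $A_T$. Conversely, let $i\beta$ be a branch of a Hechler tree disjoint from $A_T$. The $v'\in T$ with $v'\leq\beta|_{|v'|}$ form an infinite, finitely branching tree, which has a branch by K\H{o}nig's lemma.

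(b) Let $\kappa:\N\to\N$ take each value infinitely often, and put $A_\alpha=\{(i,m):\alpha_i(\kappa(m))=1\}$. The symmetric difference contains infinitely many children of $(i)$ if $\alpha_i\neq\alpha'_i$, and none otherwise. So it is negligible exactly when the first case occurs finitely often.
\end{proof}

\section{Hechler Trees and Thin Homotopies}\label{sec2}

In Section \ref{sec21} we define an $n$-loop $\Sigma_A$ in $\R^{n+1}$ for each $A\subset D$. In Section \ref{sec22} we build a thin homotopy from $\Sigma_A$ to $\Sigma_B$ out of a Hechler tree on which $A$ and $B$ agree. In Section \ref{sec23} we recover such a tree from an arbitrary thin homotopy. Constants $C_k$ depend only on $k$ and on fixed auxiliary functions.

\subsection{The $n$-Loop of a Set of Nodes}\label{sec21}

\subsubsection{An Elementary Loop}

Let $e(y)=\exp(-1/y)$ for $y>0$ and $e(y)=0$ otherwise. Choose a smooth $\zeta:[0,1]\to[0,1]$ that equals $0$ near $0,\frac12,1$ and equals $1$ near $\frac14,\frac34$. We require it to be monotone on each quarter of $[0,1]$, with $\zeta'\neq0$ wherever $0<\zeta<1$. Fix $0<\tau<\frac14$ such that $\zeta$ vanishes outside $[\tau,1-\tau]$. For $c\in[\frac13,\frac23]$ we define a loop in the $(y,z)$-plane by
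\[
\lambda_c=\Bigl(\zeta,\ e(c-\zeta)\,\one_{[\frac14,\frac34]}+e(\zeta-c)\,\one_{[\frac12,1]}\Bigr).
\]
On the four quarters it runs along the four graphs
\begin{equation}\label{graphs}
z=0,\qquad z=e(c-y),\qquad z=e(|y-c|),\qquad z=e(y-c).
\end{equation}

\begin{lemma}\label{elementary}
There is a map $K_c(r,t)\in\R^2$, smooth in $(c,r,t)\in[\frac13,\frac23]\times[0,1]^2$, which equals $\lambda_c(t)$ near $r=0$, vanishes near $r=1$ and for $t\notin[\tau,1-\tau]$, and has rank at most one for each fixed $c$.
\end{lemma}

\begin{proof}
We first raise the middle valley of $\zeta$ to height $c$, and then shrink everything. Let $\beta_1,\beta_2:[0,1]\to[0,1]$ be smooth and increase from $0$ to $1$, with derivatives supported in $(0,\frac12)$ and $(\frac12,1)$, respectively. Put
\begin{align*}
Y&=(1-\beta_2(r))\Bigl(\zeta(t)+\beta_1(r)\,c\,(1-\zeta(t))\,\one_{[\frac14,\frac34]}(t)\Bigr),\\
K_c&=\Bigl(Y,\ e(c-Y)\,\one_{[0,\frac12]}(r)\,\one_{[\frac14,\frac34]}(t)+e(Y-c)\,\one_{[\frac12,1]}(t)\Bigr).
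\end{align*}
The function $Y$ is smooth. Near the points where the coefficient of $e(c-Y)$ jumps we have $Y\geq c$, and near $t=\frac12$ we have $Y\leq c$. So each summand vanishes near the jumps of its coefficient. Hence $K$ is smooth, and for fixed $c$ its second component is locally a smooth function of its first. The boundary values are read off from the formulas.
\end{proof}

\subsubsection{An Infinite Word}

Our \emph{letters} are symbols $a_u$ for all nodes $u$, and $b_u$ for all $u\in D$. Fix a bijection $\nu$ from the finite sequences to the positive integers. The \emph{order} $\theta(p)$ of a letter $p$ with node $vi$ is $\nu(v)$. We use the word $G_\emptyset$ described by
\begin{equation}\label{word}
G_v=w_{v0}\,w_{v1}\,w_{v2}\cdots,\qquad w_u=b_u\,a_u\,G_u\,a_u^{-1}\,G_u^{-1},
\end{equation}
where $b_u$ is omitted if $|u|=1$.

The precise meaning of \eqref{word} is the following system of oriented intervals. We identify an oriented interval with its affine parameterization $\iota$ by $[0,1]$. We start with the \emph{block} $[\frac14,\frac34]$, labelled $\emptyset$. A block $\iota$ with label $v$ contains, for each $i\in\N$, the \emph{cell} $\iota([1-2^{-i},1-2^{-i-1}])$ with label $u=vi$. We cut this cell into five equal parts. In the order given by $\iota$, they are
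\begin{itemize}
\item a \emph{slot} for $b_u$ (unused if $|u|=1$), a slot for $a_u$, and a block with label $u$, all oriented like $\iota$;
\item a second slot for $a_u$ and a second block with label $u$, both oriented oppositely.
\end{itemize}
We call the two slots for $a_u$ \emph{twins}, and likewise the two blocks. The reflection exchanging twin blocks takes each slot in them to an oppositely oriented slot for the same letter, its \emph{mirror image}.

The slots have disjoint interiors. All slots for a letter $p$ have the same length $\ell_p$, so there are at most $1/\ell_p$ of them.

\subsubsection{Sizes and Frequencies}

Enumerate the letters as $p_1,p_2,\dots$ and choose integers $N_p$ successively so large that, with $\varepsilon_p:=N_p^{-\theta(p)}$,
\[
N_{p_m}\geq2^m,\qquad \log N_p\geq1/\ell_p,\qquad \varepsilon_{p_{m+1}}<\varepsilon_{p_m}/3.
\]
Then
\begin{equation}\label{sum}
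\sum_p\ell_p^{-k}N_p^{-1/4}<\infty\qquad\text{for every }k\in\N.
\end{equation}
For $x\in\R$ we put
\[
c_p(x)=\tfrac12+\tfrac16\sin(2\pi N_px),\qquad \varphi_p(x)=\varepsilon_p\,c_p(x).
\]
The functions $\varphi_p$ are positive and have pairwise disjoint ranges. With the linear map $\sigma_p(y,z)=\varepsilon_p\,(y,\exp(-N_p)z)$ we define
\[
\gamma_p(x,t)=\sigma_p\lambda_{c_p(x)}(t),\qquad K_p(x,r,t)=\sigma_pK_{c_p(x)}(r,t),
\]
extended by zero to $t\in\R$ and $r\geq1$. The first component of $\lambda_c$ does not depend on $c$, and $\exp(-N_p)$ absorbs every power of $N_p$. Therefore
\begin{equation}\label{norms}
\|\gamma_p\|_{C^k}\leq C_kN_p^{-1},\qquad \|K_p\|_{C^k}\leq C_kN_p^{k-\theta(p)}.
\end{equation}

Let $A\subset D$. We call a letter, and each of its slots, \emph{present} if it is some $a_u$, or some $b_u$ with $u\in A$. Summing over all present slots $\iota$, with letters $p$, we set
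\[
W_A(x,t)=\sum_\iota\gamma_p(x,\iota^{-1}(t)).
\]
The slots for $p$ contribute at most $C_k\ell_p^{-k-1}N_p^{-1}$ to the $C^k$ norm. By \eqref{sum}, the series converges in every $C^k$, uniformly in $A$.

Write the points of $[0,1]^n$ as $(s,t)$ with $s=(s_1,\dots,s_{n-1})$, and let $Q=[\frac14,\frac34]^n$. Choose two smooth functions with values in $[0,1]$: a function $\chi(s,t)$ that vanishes near the boundary and equals $1$ near $Q$, and a function $\mu(s)$ that is supported in $(\frac14,\frac34)^{n-1}$ and equals $1$ on a non-empty open set $U$.

\begin{definition}\label{defsigma}
The $n$-loop of $A\subset D$ is
\[
\Sigma_A(s,t)=\bigl(\chi(s,t)\,s,\ \mu(s)\,W_A(s_1,t)\bigr)\in\R^{n-1}\times\R^2.
\]
\end{definition}

It takes values in $[0,1]^{n+1}$. By uniform convergence, $A\mapsto\Sigma_A$ is continuous for the $C^\infty$ topology.

\subsection{From Trees to Homotopies}\label{sec22}

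\begin{definition}
A \emph{cancellation} for $A$ divides the present slots into \emph{kept} slots, \emph{contracted} slots, and \emph{pairs} of oppositely oriented slots for the same letter. No two pairs may interlace, and no kept slot may lie between the two slots of a pair. The cancellation is \emph{of class $C^k$} if only finitely many contracted slots have letters of order at most $k$. It is of class $C^\infty$ if this holds for every $k$.
\end{definition}

\begin{lemma}\label{cancel}
A cancellation of class $C^k$, $1\leq k\leq\infty$, gives a thin homotopy of class $C^k$ from $\Sigma_A$ to the $n$-loop defined as in Definition \ref{defsigma} from the kept slots alone. If no slot is kept, the latter is thinly trivial.
\end{lemma}

\begin{proof}
We define $h(x,r,t)\in\R^2$ for $r\geq0$ as a sum of terms of three kinds.
\begin{enumerate}
\item A kept slot $\iota$ contributes $\gamma_p(x,\iota^{-1}(t))$. In the $(r,t)$ half-plane, this term is supported in the open strip over the slot.
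\item A contracted slot $\iota$ contributes $K_p(x,r/(\tau\ell_p),\iota^{-1}(t))$. Since $(\frac12-\tau)^2+\tau^2<\frac14$, this term is supported in the open half-disc over the slot.
\item A pair with centre of symmetry $m$ and right-hand slot $\iota$ contributes
\[
\gamma_p\bigl(x,\iota^{-1}(m+\varrho)\bigr),\qquad\varrho=\sqrt{r^2+(t-m)^2}.
\]
This term is supported in the open half-annulus joining the two slots, and $\varrho\geq\tau\ell_p$ on its support.
\end{enumerate}
Semicircles with distinct, non-interlacing end points are disjoint. So the conditions on a cancellation make all these regions disjoint.

Let $k$ be finite. By \eqref{norms}, all but finitely many terms have $C^k$ norm at most $C_k\ell_p^{-k}N_p^{-1}$, so the sum converges in $C^k$ by \eqref{sum}. For a cancellation of class $C^\infty$ this applies to every $k$, and $h$ is smooth.

For fixed $x$, the map $h$ has rank at most one. Indeed, in each region it agrees with a single term, and at every other point all terms vanish together with their derivatives. At $r=0$ we have $h=W_A$, and for $r\geq\frac14$ only the kept slots contribute. We reparameterize $r\in[0,1]$ so that $h$ is also independent of $r$ near $0$, and put
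\[
F(r,s,t)=\bigl(\chi(s,t)\,s,\ \mu(s)\,h(s_1,r,t)\bigr).
\]
Near $Q$, the derivatives of $F$ in $r$ and $t$ are linearly dependent. Outside $Q$, the last two components vanish. In both cases the rank is at most $n$.

If no slot is kept, the homotopy ends at $(\chi s,0,0)$. The linear contraction of this $n$-loop stays in $\R^{n-1}$ and is thin.
\end{proof}

\begin{proposition}\label{upper}
Let $A,B\subset D$.
\begin{enumerate}
\item[(a)] $\Sigma_\emptyset$ is thinly trivial.
\item[(b)] If $A\triangle B$ is negligible, then $\Sigma_A\sim\Sigma_B$.
\item[(c)] $\Sigma_A$ has a thin null-homotopy of class $C^k$ for every finite $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Pair each slot for each $a_u$ with its twin. Two distinct cells have disjoint interiors, or else one lies in a block of the other. Hence no two pairs interlace. No slot is kept or contracted.

(b) Let $H$ be a Hechler tree with $A\cap H=B\cap H$. Keep the present slots whose nodes are in $H$. Every other slot lies in a unique cell whose label $u$ is not in $H$ but has its parent in $H$. These cells have disjoint interiors and contain no kept slots. In each of them, contract the present slots for $a_u$ and $b_u$, and pair the present slots in the two blocks with their mirror images. The pairs in one cell are concentric, so this is a cancellation.

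Each element of $H$ has only finitely many children outside $H$. So finitely many slots of each order are contracted, and the cancellation is of class $C^\infty$. The kept slots are the same for $A$ and $B$, and Lemma \ref{cancel} gives $\Sigma_A\sim\Sigma_B$.

(c) Consider the cell with label $(i)$. Suppose first that some node $v$ with $\nu(v)\leq k$ begins with $i$; this happens for finitely many $i$. Then contract the two slots for $a_{(i)}$, and pair the present slots in the two blocks with their mirror images. For all other $i$, pair the two slots for $a_{(i)}$ and contract all present slots in the two blocks. Their letters have order greater than $k$. This is a cancellation of class $C^k$ without kept slots.
\end{proof}

\subsection{From Homotopies to Trees}\label{sec23}

Let $F$ be any smooth thin homotopy from $\Sigma_A$ to $\Sigma_B$. We identify opposite faces of $[0,1]^n$ and extend $F$ constantly in $r$, obtaining a smooth map
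\[
F=(\xi,y,z):\R\times T^n\longrightarrow\R^{n-1}\times\R\times\R
\]
of rank at most $n$.

\subsubsection{Extracting a Tree I: A Slice}

The following lemma is the place where infinite differentiability is essential. We prove it in Appendix \ref{app}.

\begin{lemma}\label{critical}
Let $f(x,w)$ be a smooth function on $\R\times\R^2$, and let
\[
Z=\{(x,f(x,w)) : (x,w)\in[0,1]^3,\ \partial_wf(x,w)=0\}.
\]
For each integer $\theta\geq1$ there is a constant $C$ such that, for all integers $N\geq1$, the set
\[
E=\Bigl\{x\in[0,1] : \Bigl(x,\ N^{-\theta}\bigl(\tfrac12+\tfrac16\sin(2\pi Nx)\bigr)\Bigr)\in Z\Bigr\}
\]
has Lebesgue measure at most $CN^{-1/4}$.
\end{lemma}

The regular values of $\xi$ are dense by Sard's theorem, and open by compactness of $[0,1]\times T^n$. So $U$ contains a segment $I\times\{x'\}$ of regular values, where $I$ is a compact interval of positive length and $x'\in\R^{n-2}$. For $x\in I$, the \emph{slice}
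\[
S_x=\xi^{-1}(x,x')\cap([0,1]\times T^n)
\]
is a compact surface. Near its boundary it is a product in the $r$-direction, and $y$ and $z$ are independent of $r$ there.

\begin{lemma}\label{slice}
There is an $x\in I$ such that, for all but finitely many letters $p$ of each order, $\varphi_p(x)$ is a regular value of $y|_{S_x}$.
\end{lemma}

\begin{proof}
The union of the slices is a compact subset of a 3-manifold on which $\xi_1$ is a submersion. Cover it by finitely many charts $(x,w)$ with $x=\xi_1$ and image in $[0,1]^3$, small enough that in each of them $y$ extends to a smooth function on $\R^3$. By Lemma \ref{critical}, the set of $x\in I$ for which $\varphi_p(x)$ is a critical value of $y|_{S_x}$ has measure at most $CN_p^{-1/4}$. The constant depends only on $F$, $I$ and $\theta(p)$. By \eqref{sum} and the Borel--Cantelli lemma, applied to each order separately, almost every $x\in I$ has the required property.
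\end{proof}

We fix such an $x$, write $S=S_x$, and call a letter $p$ \emph{regular} if $\varphi_p(x)$ is a regular value of $y|_S$. It is then also a regular value of $y|_{\partial S}$.

\subsubsection{Extracting a Tree II: Arcs}

The boundary of $S$ contains the two segments
\[
J_r=\{r\}\times\{(x,x')\}\times[\tfrac14,\tfrac34],\qquad r=0,1.
\]
We have $(y,z)=W_A(x,-)$ on $J_0$ and $(y,z)=W_B(x,-)$ on $J_1$. On the rest of $\partial S$, both $y$ and $z$ vanish.

Let $p$ be regular. In each slot for $p$ that is present in $J_0$ or $J_1$, we \emph{mark} the unique point of the third quarter at which $y=\varphi_p(x)$. The quarters are counted in the orientation of the slot.

\begin{lemma}\label{arcs}
The marked points are joined in pairs by disjoint embedded arcs in $S$, and the two ends of each arc belong to the same letter.
\end{lemma}

\begin{proof}
For regular $p$, the level set $\{y=\varphi_p(x)\}\subset S$ is a compact 1-manifold whose boundary is its intersection with $\partial S$. These level sets are disjoint for different letters.

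Since $\mathrm d\xi$ has rank $n-1$ along $S$ and $\mathrm dF$ has rank at most $n$, the map $(y,z)|_S$ has rank at most one. Near a point of the level set $\mathrm dy\neq0$, so $z=g(y)$ for a unique germ $g$ of a smooth function at $\varphi_p(x)$. This germ is locally constant along the level set. It is thus the same at both ends of an arc.

At a boundary point, $g$ can be read off from the boundary curve. The point lies in a slot for some letter $q$, and $g$ is a germ of one of the four functions \eqref{graphs}, with $c=c_q(x)$ and rescaled by $\sigma_q$. If $q\neq p$, then $\varphi_q(x)\neq\varphi_p(x)$, so $g$ is identically zero or positive. If $q=p$, then $g$ has an isolated zero at $\varphi_p(x)$ for the third function only. So the marked points are exactly the boundary points whose germ has an isolated zero. An arc that starts at a marked point therefore ends at one.
\end{proof}

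Let $R=[0,1]\times[\frac14,\frac34]$. We identify its sides $\{r\}\times[\frac14,\frac34]$ with $J_r$, so that the marked points lie on the circle $\partial R$. We say that two arcs \emph{interlace} if their end points alternate on this circle. An \emph{$i$-arc} is an arc whose letter has a node beginning with $i$. We call $i$ \emph{planar} if no two $i$-arcs interlace.

\begin{lemma}\label{planar}
All but finitely many $i\in\N$ are planar.
\end{lemma}

\begin{proof}
Gluing $R$ to $S$ along $J_0$ and $J_1$ gives a compact surface $\widehat S$. Close each arc to a loop in $\widehat S$ by a path through the interior of $R$. As the arcs are disjoint, two distinct loops have intersection number $1$ modulo $2$ exactly when their arcs interlace.

The ends of an $i$-arc have their $t$-coordinates in the cell with label $(i)$. So an $i$-arc and an $i'$-arc do not interlace if $i\neq i'$. For each non-planar $i$, choose two interlacing $i$-arcs, with loops $\omega_i$ and $\omega_i'$. Then $\omega_i\cdot\omega'_{i'}=\delta_{ii'}$. Hence the $\omega_i$ are linearly independent in the finite-dimensional space $H_1(\widehat S;\Z/2)$.
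\end{proof}

\subsubsection{Extracting a Tree III: Words}

Let $H$ consist of the empty sequence and all nodes $u$ with the following two properties: the first entry of $u$ is planar, and all letters whose node is an initial segment of $u$, including $u$ itself, are regular. The letters of the children of a given sequence all have the same order. So $H$ is a Hechler tree by Lemmata \ref{slice} and \ref{planar}.

\begin{proposition}\label{lower}
We have $A\cap H=B\cap H$. Thus $\Sigma_A\sim\Sigma_B$ implies that $A\triangle B$ is negligible.
\end{proposition}

\begin{proof}
For a finite set $L$ of regular letters, let $\Gamma_L$ be the free product of groups of order two, one generated by each letter of $L$. Read the words $w_u$ and $G_u$, retaining only the letters that lie in $L$ and are present for $A$. This leaves finite words, which define elements $w_u^A,G_u^A\in\Gamma_L$. We define $w_u^B$ and $G_u^B$ in the same way. We claim that every node $u\in H$ satisfies
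\begin{equation}\label{equal}
w_u^A=w_u^B\quad\text{in $\Gamma_L$, for every finite set $L$ of regular letters.}
\end{equation}

Let $u=(i)$. Read along $\partial R$, the ends of the $i$-arcs with letters in $L$ spell the word $w_u^A(w_u^B)^{-1}$. The arcs match equal letters, and no two of them interlace. An innermost pair is adjacent and cancels. Repeating this shows that the word is trivial.

Now assume \eqref{equal} for a node $u\in H$. Let $L'$ be a finite set of regular letters whose nodes properly extend $u$. Since $a_u$ is regular, we may take $L=L'\cup\{a_u\}$, and obtain
\[
a_u\,G_u^A\,a_u\,(G_u^A)^{-1}=a_u\,G_u^B\,a_u\,(G_u^B)^{-1}.
\]
So the element $(G_u^B)^{-1}G_u^A$ of $\Gamma_{L'}$ commutes with $a_u$. By the normal form in the free product $\Gamma_{L'}*\langle a_u\rangle$, it is trivial. If all nodes of $L'$ have $ui$ as an initial segment, this says that $w_{ui}^A=w_{ui}^B$. No other letters occur in $w_{ui}$, so \eqref{equal} holds for every child $ui$. This proves the claim.

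Finally, for $u\in H\cap D$ take $L=\{b_u\}$. This letter occurs once in $w_u$. So \eqref{equal} says that $u\in A$ if and only if $u\in B$.
\end{proof}

\subsection{Main Theorem}

From now on we regard $\Sigma_A$ as an $n$-loop in $X$, by composing it with $j$.

\begin{theorem}\label{main}
Let $n\geq2$, and let $X$ be a smooth manifold with $\dim X>n$. The continuous map $2^D\to L^nX$, $A\mapsto\Sigma_A$, has the following properties.
\begin{enumerate}
\item[(a)] $\Sigma_A\sim\Sigma_B$ if and only if $A\triangle B$ is negligible. Moreover, $\Sigma_A$ is thinly trivial if and only if $A$ is negligible.
\item[(b)] Each $\Sigma_A$ has a thin null-homotopy of class $C^k$ for every finite $k$.
\end{enumerate}
Every thin homotopy class in $L^nX$ is a complete analytic set. If $\dim X\geq3$, so is every 2-morphism of $\mathcal P_2(X)$, regarded as a subset of $BX$. In particular, thin homotopy is not a Borel relation.
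\end{theorem}

\begin{proof}
Assertions (a) and (b) follow from Propositions \ref{upper} and \ref{lower} and Lemma \ref{reduce}.

Let $\Sigma$ be any $n$-loop. We have seen that its class is analytic. The concatenation of $\Sigma$ with $\Sigma_{A_T}$ depends continuously on the tree $T$. Since thin homotopy classes form a group, it is equivalent to $\Sigma$ if and only if $\Sigma_{A_T}$ is thinly trivial. By (a) and Lemma \ref{hechler}(a), this happens if and only if $T$ has an infinite branch. Completeness now follows from (A1).

For a bigon $\Sigma$, take $n=2$ and let $x_0$ be the initial point of its paths. The same argument applies to the horizontal composite $\Sigma\circ\Sigma_{A_T}$, by Lemma \ref{reduce} and because horizontal composition in a 2-groupoid is cancellative.
\end{proof}

\section{Consequences}\label{sec3}

We discuss three consequences. For $n=2$ they are statements about the automorphisms of the 1-morphism $\mathrm{id}_{x_0}$ in $\mathcal P_2(X)$.

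\subsection{Surface Holonomy}

Finite sets are negligible and dense in $2^D$. So every $\Sigma_A$ is a limit of thinly trivial $n$-loops, and every continuous thin homotopy invariant with values in a Hausdorff space is constant on our family. By \cite[Theorem 2.21]{SW}, a smooth 2-functor $\mathcal P_2(X)\to\mathcal B\mathfrak G$ is computed by ordinary differential equations whose coefficients depend continuously on the bigon. All these 2-functors are therefore trivial on all $\Sigma_A$. So is the surface signature, whose truncations are of this form.

One could try to do better with infinite-dimensional 2-groups, or with discontinuous invariants built from germs, multiplicities or images. The main theorem excludes this, even for uncountably many invariants at once.

\begin{corollary}\label{cor1}
Let $\Lambda$ and $\mathcal Y$ be standard Borel spaces. Let $\Phi:\Lambda\times L^nX\to\mathcal Y$ be a Borel map such that each $\Phi(\lambda,-)$ is invariant under thin homotopy. Then some $\Sigma_A$ is not thinly trivial, although
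\[
\Phi(\lambda,\Sigma_A)=\Phi(\lambda,\mathrm{const})\qquad\text{for all }\lambda\in\Lambda.
\]
\end{corollary}

\begin{proof}
The sets $A$ satisfying the displayed condition form a coanalytic subset of $2^D$. It contains all negligible sets. The family of negligible sets is not coanalytic, by (A1) and Lemma \ref{hechler}(a). So the inclusion is strict.
\end{proof}

In particular, let $\dim X\geq3$, and consider any 2-category whose 2-morphisms form a standard Borel space. No 2-functor from $\mathcal P_2(X)$ into it that is Borel on bigons can be faithful.

\subsection{Classification up to Isomorphism}

A weaker kind of classification attaches to each surface an object that is well defined only up to isomorphism. Examples would be a countable group, a countable complex, or a unitary representation of a fixed countable group on a separable Hilbert space. In these examples, isomorphism is the orbit relation of a Polish group.

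\begin{corollary}\label{cor2}
Let a Polish group act in a Borel way on a standard Borel space $\mathcal Y$. There is no Borel map $\Phi:L^nX\to\mathcal Y$ such that $\Sigma\sim\Sigma'$ if and only if $\Phi(\Sigma)$ and $\Phi(\Sigma')$ lie in one orbit.
\end{corollary}

\begin{proof}
By Theorem \ref{main}(a) and Lemma \ref{hechler}(b), the map $\alpha\mapsto\Phi(\Sigma_{A_\alpha})$ would contradict (A2).
\end{proof}

We do not know whether every analytic equivalence relation is Borel reducible to thin homotopy. Theorem \ref{main} asserts completeness as a set only.

\subsection{Finite and Infinite Differentiability}

Since $D$ is not negligible, Theorem \ref{main} gives an explicit example.

\begin{corollary}\label{cor3}
The smooth $n$-loop $\Sigma_D$ has a thin null-homotopy of class $C^k$ for every finite $k$, but none of class $C^\infty$.
\end{corollary}

\begin{remark}
It is exactly in this last step that the Borel property is lost. Embed $X$ as a closed submanifold of a Euclidean space. Consider the pairs of $n$-loops joined by a thin homotopy of $C^{k+1}$ norm at most $M$, with sitting collars of width $1/M$, and let $\mathcal R_{k,M}$ be the closure of this set in $L^nX\times L^nX$. The rank condition is closed under $C^1$ convergence. So, by the Arzel\`a--Ascoli theorem, each pair in $\mathcal R_{k,M}$ is joined by a thin homotopy of class $C^k$. The relation of being thin homotopic in class $C^k$ for all finite $k$ thus equals $\bigcap_{k\geq1}\bigcup_{M\geq1}\mathcal R_{k,M}$, and is Borel. Our results do not decide Kapranov's question for homotopies of finite differentiability.
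\end{remark}

\appendix
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\setcounter{section}{1}
\setcounter{subsection}{0}
\setcounter{equation}{0}

\subsection{Proof of Lemma \ref{critical}}\label{app}

We enclose $Z$ in a semialgebraic set that has few components on horizontal lines and small measure on vertical lines. Such a set cannot contain much of a rapidly oscillating graph.

Besides the Tarski--Seidenberg theorem, we use three standard facts \cite[Chapters 3, 6, 7]{vdD}.
\begin{enumerate}
\item[(S1)] In a semialgebraic family of subsets of $\R$, the number of connected components is bounded.
\item[(S2)] Every surjective semialgebraic map has a semialgebraic section.
\item[(S3)] In a semialgebraic family of functions of one variable, each domain splits into a bounded number of points and of open intervals on which the function is $C^1$ and monotone.
\end{enumerate}
Below, $C$ denotes constants that depend only on $f$ and $\theta$.

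Put $d=4\theta+5$ and $m=\lceil N^{1/4}\rceil$, and cut $[0,1]^3$ into $m^3$ equal closed cubes. On such a cube $\Delta$, let $P$ be the Taylor polynomial of $f$ of degree $d$ at the centre. Then $|f-P|$ and $|\partial_wf-\partial_wP|$ are at most $\eta:=Cm^{-d}$ on $\Delta$. Define
\begin{align*}
V_{\Delta,x}&=\{P(x,w) : (x,w)\in\Delta,\ |\partial_wP(x,w)|\leq\eta\},\\
Z_\Delta&=\{(x,y) : |y-v|\leq\eta\text{ for some }v\in V_{\Delta,x}\}.
\end{align*}
The set $Z$ is contained in $Z':=\bigcup_\Delta Z_\Delta$. The sets $V_{\Delta,x}$ and $Z_\Delta$ belong to semialgebraic families that depend only on $d$; the parameters are the coefficients of $P$, the cube, $\eta$ and, for the former, $x$. By (S1), each $V_{\Delta,x}$ has at most $C$ components, and
\begin{equation}\label{horizontal}
\text{each horizontal line meets $Z'$ in at most $Cm^3$ components.}
\end{equation}

Next we bound the size of $V_{\Delta,x}$, following Yomdin \cite{Yo}. By (S2), applied to the whole family, we can choose for $v\in V_{\Delta,x}$ a point $w(v)$, semialgebraic in $v$ and the parameters, with
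\[
(x,w(v))\in\Delta,\qquad P(x,w(v))=v,\qquad|\partial_wP(x,w(v))|\leq\eta.
\]
By (S3), the set $V_{\Delta,x}$ consists of at most $C$ points and intervals, such that on the intervals both coordinates of $w$ are $C^1$ and monotone. Differentiating $P(x,w(v))=v$ gives $1\leq\eta\,|w'(v)|$. Each coordinate of $w$ varies by at most $1$, so each interval has length at most $2\eta$. The $\eta$-neighbourhood of $V_{\Delta,x}$ thus has measure at most $C\eta$, and
\begin{equation}\label{vertical}
\text{each vertical line meets $Z'$ in a set of measure at most $Cm^{3-d}$.}
\end{equation}

Now write $x=(i+t)/N$ with $i\in\{0,\dots,N-1\}$ and $t\in[0,1)$. The height of the graph over $x$ is
\[
\psi(t)=N^{-\theta}\bigl(\tfrac12+\tfrac16\sin(2\pi t)\bigr),
\]
which does not depend on $i$. Fix $t$, and consider a component of the intersection of $Z'$ with the horizontal line of height $\psi(t)$. If it contains the point over $(i+t)/N$, then it also contains the point over $(i+1)/N$, except possibly for the largest such $i$. By \eqref{horizontal},
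\[
\#\Bigl\{i:\frac{i+t}N\in E\Bigr\}\leq Cm^3+\#\Bigl\{i:\Bigl(\frac{i+1}N,\psi(t)\Bigr)\in Z'\Bigr\}.
\]

The preimage in $[0,1]$ of a set of measure $\delta$ under $t\mapsto\sin(2\pi t)$ has measure at most $C\sqrt\delta$. So, by \eqref{vertical}, for fixed $i$ the set of $t$ with $((i+1)/N,\psi(t))\in Z'$ has measure at most
\[
C\bigl(N^\theta m^{3-d}\bigr)^{1/2}\leq C\bigl(m^{4\theta+3-d}\bigr)^{1/2}=C/m.
\]
We integrate the previous inequality over $t$ and divide by $N$. This shows that $E$ has measure at most
\[
\frac{Cm^3}N+\frac Cm\leq CN^{-1/4},
\]
as claimed. \qed

\section*{Table of Notations}
\addcontentsline{toc}{section}{Table of Notations}

\begin{tabular}{p{0.17\textwidth}p{0.75\textwidth}}
$BX$, $L^nX$ & the spaces of bigons and of $n$-loops in $X$.\\
$D$ & the set of finite sequences in $\N$ of length at least two.\\
$a_u$, $b_u$ & the letters with node $u$.\\
$G_v$, $w_u$ & the words carried by a block and by a cell.\\
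$\theta(p)$, $\ell_p$, $N_p$ & the order, the slot length and the frequency of a letter $p$.\\
$\gamma_p$, $K_p$ & the family of loops of a letter, and its contraction.\\
$\varphi_p$ & the oscillating value of $y$ at which the four graphs of $\gamma_p$ meet.\\
$W_A$, $\Sigma_A$ & the family of planar loops and the $n$-loop of $A\subset D$.
\end{tabular}

\end{document}
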